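\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Labeling Partial Cubes in Near-Linear Time\\ and Recognizing Them in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a distance-preserving embedding of an $n$-vertex partial cube into a hypercube can be found in time $O(n\log^3 n)$, and that an arbitrary $n$-vertex graph can be tested for being a partial cube in time $n^2/2^{\Omega(\sqrt{\log n})}$. Both algorithms are deterministic. The best previous bound for either problem was $O(n^2)$.
\end{abstract}

\section{Introduction}

A graph is a \emph{partial cube} if its vertices can be given bitvector labels whose Hamming distances reproduce all of its shortest path distances. Along each edge exactly one bit of the label changes, so the coordinates partition the edges into \emph{classes}. This partition determines the labeling up to a symmetry of the hypercube, and it can be stored in one machine word per edge even when the labels are long.

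These graphs go back to work of Graham and Pollak on addressing in networks~\cite{GP}. They include the following families:
\begin{itemize}
\item trees, grids, and more generally all median graphs;
\item the region graphs of hyperplane arrangements, the graphs of linear extensions of partial orders, and the state graphs of antimatroids~\cite{EFO};
\item the benzenoid systems of chemical graph theory, for which the edge classes give a formula for the Wiener index, the sum of all pairwise distances~\cite{KGM}.
\end{itemize}
Algorithms for partial cubes usually start from the edge classes. Two basic problems are therefore to find these classes, and to decide whether a given graph is a partial cube at all. Eppstein~\cite{Epp} solved both in time $O(n^2)$ and asked whether this bound can be improved.

\subsection{New Results}

We improve it for both problems. Like Eppstein's algorithm, ours first constructs a labeling and then checks it, but we replace both phases.
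\begin{itemize}
\item The first phase takes time $O(n\log^3 n)$ (Theorem~\ref{thm:label}). A single depth first search, restricted to edges that lead away from its root, decomposes a partial cube recursively into convex pieces. When two pieces are joined, the classes that they share must be identified with each other. We show that these classes come in groups, and that the members of a group occur in opposite orders on the two sides of the cut, as they do in an even cycle. This lets us match them in time nearly proportional to the size of the smaller piece.
\item The second phase takes time $n^2/2^{\Omega(\sqrt{\log n})}$ (Theorem~\ref{thm:main}). We contract the small classes one at a time. If a contraction makes an incorrect labeling correct, then the error can be seen at two endpoints of the contracted edges, so few pairs of vertices need to be examined. The remaining graph has short labels, and we check it by counting orthogonal vectors.
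\end{itemize}

The total time is $o(n^2/\log^c n)$ for every constant $c$. These bounds are for a labeling represented by its edge classes, together with a data structure that returns any bit of any label in time $O(\log n)$. If all labels must be written out, the time becomes $O(n^2/\log n)$, which matches the output size lower bound noted in~\cite{Epp}. Throughout, logarithms are binary and the model of computation is a RAM with $\Theta(\log n)$-bit words.

We do not obtain a recognition bound of the form $O(n^{2-\varepsilon})$ for arbitrary graphs. We do obtain one for graphs of bounded degree and for graphs that exclude a fixed minor. We also show that such a bound for the orthogonal vectors problem would give one for all graphs.

\subsection{Related Work}

\paragraph{General Partial Cubes.}
The edge classes were characterized by Djokovi\'c~\cite{Djo} and Winkler~\cite{Win}. Their results lead to recognition in time $O(mn)$ for graphs with $m$ edges~\cite{AH,IK}. Eppstein~\cite{Epp} reached $O(n^2)$ by finding several classes in each bit-parallel breadth first search, and then verifying the labels with an all-pairs shortest path algorithm of Eppstein and Falmagne~\cite{EF}. We know of no later improvement, even for labeling a graph that is promised to be a partial cube. Our test for correctness, that every vertex has an edge leading toward every other vertex, is the one underlying those two papers. Contraction of classes is also used in~\cite{Epp}, and is the inverse of the expansion operation of Chepoi~\cite{Che}.

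\paragraph{Median Graphs.}
Median graphs can be recognized in about the time needed to detect a triangle~\cite{HIK,IKM}, and some related families can be recognized in time $O(m\log n)$~\cite{BIK}. The classes of a median graph were found in time $O(m\log n)$ by Hagauer, Imrich, and Klav\v{z}ar~\cite{HIK}, and in linear time by B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{BCCV}. Recursive splitting along classes is an established technique for these graphs~\cite{HIK,BDH}. However, the classes of a median graph can be traced through opposite sides of its four-cycles, and a general partial cube may have long cycles and no four-cycles. Section~\ref{sec:match} supplies our substitute for this property.

\paragraph{Orthogonal Vectors.}
Abboud, Williams, and Yu~\cite{AWY} used the polynomial method to find an orthogonal pair of short $0$--$1$ vectors in subquadratic time, and Chan and Williams~\cite{CW} showed how to count such pairs deterministically. Gao, Impagliazzo, Kolokolova, and Williams~\cite{GIKW} obtained savings of the same form as ours for first-order properties of sparse structures, by treating frequent and rare elements separately and reducing to orthogonal vectors. Our second phase follows this general plan. Their theorem does not apply directly, because the labels of a sparse partial cube may contain $\Theta(n^2)$ nonzero bits.

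\subsection{Organization}

Section~\ref{sec:prelim} fixes terminology and describes how labels are stored. Sections~\ref{sec:pieces} and~\ref{sec:match} prove the two structural facts behind the first phase, and Section~\ref{sec:all} turns them into an algorithm. Sections~\ref{sec:small} and~\ref{sec:large} deal with the small and the large classes in the second phase, and Section~\ref{sec:test} proves the recognition bound. Section~\ref{sec:special} gives faster tests for special inputs, and Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

The input is a simple graph $G$ with $n\ge2$ vertices and $m$ edges. A partial cube is connected and has at most $n\log n$ edges~\cite[Lemma~2]{Epp}. We reject any input that violates these conditions, without reading more than $n\log n+1$ of its edges.

It is convenient to describe labelings by edge colorings. Call an edge coloring of a connected multigraph \emph{consistent} if every closed walk uses each color an even number of times. In this case the set of colors used an odd number of times by a walk from $u$ to $v$ depends only on $u$ and $v$. We denote this set by $\Delta(u,v)$, and say that its colors \emph{separate} $u$ from $v$. Writing $\oplus$ for symmetric difference and $d$ for graph distance, we have
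\[
\Delta(u,w)=\Delta(u,v)\oplus\Delta(v,w)
\qquad\text{and}\qquad
|\Delta(u,v)|\le d(u,v).
\]
If we fix a root $r$ and give each vertex $v$ the label $\Delta(r,v)$, then $|\Delta(u,v)|$ is the Hamming distance between the labels of $u$ and $v$. The coloring is \emph{isometric} if $|\Delta(u,v)|=d(u,v)$ for all $u$ and $v$. Thus, a graph is a partial cube if and only if it has an isometric coloring.

In an isometric coloring, a shortest path from $u$ to $v$ uses each color of $\Delta(u,v)$ once and no other color. For an edge $pq$ of color $a$, the \emph{semicube}
\[
S_{pq}=\{x : d(p,x)<d(q,x)\}=\{x : a\notin\Delta(p,x)\}
\]
is therefore \emph{convex}: it contains every shortest path between two of its vertices. Its complement is $S_{qp}$, and the edges between these two sets are exactly the edges of color $a$. It follows that the partition of the edges by color is determined by the graph. Its parts are the \emph{classes} of the partial cube, and we identify each class with its color. Each class is a matching, because distinct vertices have distinct labels.

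Given a consistent coloring, say that an edge incident to $u$ \emph{leads toward} $v$ if its color belongs to $\Delta(u,v)$. An ordered pair $(u,v)$ of distinct vertices is \emph{blocked} if no edge at $u$ leads toward $v$. A vertex $v$ is \emph{exact} if $|\Delta(u,v)|=d(u,v)$ for every $u$.

\begin{lemma}
\label{lem:blocked}
In a consistent coloring, if $v$ is exact then no pair $(u,v)$ is blocked. If the coloring is not isometric, then there are vertices $u$ and $v$ such that both $(u,v)$ and $(v,u)$ are blocked. In particular, the coloring is isometric if and only if it has no blocked pair.
\end{lemma}

\begin{proof}
If $v$ is exact, every color on a shortest path from $u$ to $v$ is in $\Delta(u,v)$, so the first edge of the path leads toward $v$. If the coloring is not isometric, choose $u$ and $v$ with $|\Delta(u,v)|<d(u,v)$ and with $|\Delta(u,v)|$ as small as possible. Then $u\ne v$. If an edge $uu'$ led toward $v$, we would have
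\[
|\Delta(u',v)|=|\Delta(u,v)|-1<d(u,v)-1\le d(u',v),
\]
contrary to this choice. The same argument applies with $u$ and $v$ exchanged.
\end{proof}

\begin{lemma}
\label{lem:exact}
Given a consistent coloring, we can test whether a vertex $v$ is exact in time $O(m)$.
\end{lemma}

\begin{proof}
The vertex is exact if and only if no path from the root of a breadth first search tree rooted at $v$ repeats a color. We check this by traversing the tree, with a flag for each color that records whether it occurs on the current path.
\end{proof}

We cannot afford to store each label separately. Instead we use the standard technique of sharing equal subtrees, so that each set has a unique representation (see, for instance,~\cite{ST}).

\begin{lemma}
\label{lem:sets}
Subsets of $\{1,\dots,n\}$ can be represented by one-word handles so that, starting from the empty set, any polynomial number of the following operations can be performed deterministically:
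\begin{itemize}
\item form $X\oplus\{a\}$, without destroying $X$, in time $O(\log^2 n)$;
\item test whether $a\in X$, in time $O(\log n)$;
\item list $X\oplus Y$, in time $O(1)$ plus $O(\log n)$ for each element listed.
\end{itemize}
\end{lemma}

\begin{proof}
View a set as a complete binary tree of height $\lceil\log n\rceil$ with its membership bits at the leaves. The handle of a leaf is its bit. An internal node stores the pair of handles of its children, and a balanced search tree of all pairs created so far ensures that equal pairs receive the same handle. Thus two subtrees of the same height are equal if and only if their handles are equal. To change one bit we rebuild one path, with one dictionary operation per node. To test membership we follow one path. To list $X\oplus Y$ we descend both trees together, skipping pairs of equal subtrees; every pair that is not skipped lies above an element to be listed.
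\end{proof}

\section{Finding convex pieces}
\label{sec:pieces}

In this section and the next, $G$ is a partial cube and $\Delta$ refers to its classes.

Choose a root $r$ and compute the distance from $r$ to every vertex. Direct each edge from its nearer to its farther endpoint, and let $T$ be the tree formed by a \emph{depth first} search of this directed graph from $r$. This takes time $O(m)$. The tree $T$ spans $G$, and every downward path in $T$ is a shortest path in $G$.

Let $v$ be a vertex with children $q_1,\dots,q_k$, in the order in which the search visits them. For $1\le i\le k+1$, define the \emph{piece} $X(v,i)$ to consist of $v$ and the subtrees rooted at $q_i,\dots,q_k$. Then $X(r,1)$ is the whole vertex set, $X(v,k+1)=\{v\}$, and for $i\le k$ the piece $X(v,i)$ is the disjoint union of
\[
P=X(v,i+1)\qquad\text{and}\qquad Q=X(q_i,1).
\]
We call $P$ and $Q$ its two \emph{sides}. The pieces form a binary hierarchy. Each piece is connected in $T$ and is an interval in the postorder of $T$, so membership in it can be tested in constant time.

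\begin{lemma}
\label{lem:pieces}
Every piece is convex. If $X=X(v,i)$ has sides $P$ and $Q$ as above, and $q=q_i$, then $P=X\cap S_{vq}$ and $Q=X\cap S_{qv}$.
\end{lemma}

\begin{proof}
The whole vertex set is convex, and intersections of convex sets are convex. By induction down the hierarchy, it is therefore enough to prove that $Q=X\cap S_{qv}$ under the assumption that $X$ is convex.

If $x\in Q$, the tree path from $v$ to $x$ is a shortest path through $q$, so $x\in S_{qv}$. Conversely, let $x\in X\cap S_{qv}$. Since $x$ is a descendant of $v$,
\[
d(r,x)=d(r,v)+d(v,x)=d(r,v)+1+d(q,x)=d(r,q)+d(q,x).
\]
A shortest path from $q$ to $x$ is therefore a directed path, and in particular it avoids $v$. By convexity it lies in $X\setminus\{v\}$. The vertex $q$ is the first vertex of $X\setminus\{v\}$ to be discovered by the search, so when it is discovered the rest of this path is still unvisited. By the white-path theorem for depth first search~\cite{CLRS}, a vertex reachable from $q$ by such a path becomes a descendant of $q$. Hence $x\in Q$.
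\end{proof}

\section{Matching classes across a cut}
\label{sec:match}

Fix a piece $X$ with sides $P\ni v$ and $Q\ni q$ as in Lemma~\ref{lem:pieces}, and let $e$ be the class of $vq$. By that lemma, all edges between $P$ and $Q$ belong to $e$, and $e$ does not separate two vertices on the same side. List the edges between the sides as
\[
x_0y_0=vq,\quad x_1y_1,\quad\dots,\quad x_ty_t\qquad(x_i\in P,\ y_i\in Q),
\]
in nondecreasing order of $d(v,x_i)$. Since $x_iy_i$ and $vq$ have the same class, we may define
\[
D_i=\Delta(v,x_i)=\Delta(q,y_i),\qquad N_i=D_i\setminus(D_0\cup\dots\cup D_{i-1}).
\]
The sizes $|D_i|$ are nondecreasing and the sets $N_i$ are disjoint. Say that a class \emph{occurs} in a piece if it separates two vertices of the piece, or equivalently if it contains an edge of $T$ within the piece.

\begin{lemma}
\label{lem:between}
Let $x\in P$ and $y\in Q$, and put $A=\Delta(v,x)$ and $B=\Delta(q,y)$. Then $A\cap B\subseteq D_j\subseteq A\cup B$ for some $j$.
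\end{lemma}

\begin{proof}
A shortest path from $x$ to $y$ stays in $X$, so it uses one of the edges $x_jy_j$. Hence
\[
\Delta(x,x_j)\subseteq\Delta(x,y)\setminus\{e\}=A\oplus B.
\]
The set $D_j=A\oplus\Delta(x,x_j)$ thus agrees with $A$ and $B$ wherever these agree with each other.
\end{proof}

\begin{lemma}
\label{lem:reverse}
A class occurs in both $P$ and $Q$ if and only if it belongs to one of the sets $N_i$. For each $i$, the order in which the classes of $N_i$ appear on the tree path from $v$ to $x_i$ is the reverse of the order in which they appear on the tree path from $q$ to $y_i$.
\end{lemma}

\begin{proof}
A class of $N_i$ separates $v$ from $x_i$ and $q$ from $y_i$, so it occurs on both sides. Conversely, a class that occurs on both sides separates $v$ from some $x\in P$ and $q$ from some $y\in Q$. By Lemma~\ref{lem:between} it belongs to some $D_j$, and hence to some $N_i$.

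The two tree paths are shortest paths, so each uses every class of $D_i$ exactly once and no other class. Suppose that $f,g\in N_i$ and that $f$ precedes $g$ on both paths. Let $x$ and $y$ be the vertices immediately after the edges of class $f$ on the two paths. The sets $A$ and $B$ of Lemma~\ref{lem:between} then both contain $f$ and are both contained in $D_i\setminus\{g\}$. So for some $j$ we have
\[
f\in D_j\subseteq D_i\setminus\{g\}.
\]
Since $|D_j|<|D_i|$, we have $j<i$. This contradicts $f\in N_i$. Thus every two classes of $N_i$ appear in opposite orders on the two paths.
\end{proof}

The total size of the sets $D_i$ can be quadratic, so we must find the sets $N_i$ without listing all of the $D_i$.

\begin{lemma}
\label{lem:near}
Let $s=\min(|P|,|Q|)$. Given the sorted list of edges $x_iy_i$, we can find in time $O(s)$ an index $\pi(i)<i$ for each $i\ge1$, such that the sets
\[
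C_i=\Delta(x_{\pi(i)},x_i)=\Delta(y_{\pi(i)},y_i)
\]
have total size at most $2s$. Moreover, $N_i=C_i\setminus(N_1\cup\dots\cup N_{i-1})$.
\end{lemma}

\begin{proof}
Both expressions for $C_i$ equal $D_{\pi(i)}\oplus D_i$. Since $D_{\pi(i)}$ is contained in $D_0\cup\dots\cup D_{i-1}=N_1\cup\dots\cup N_{i-1}$, the formula for $N_i$ holds for any choice of $\pi(i)<i$.

Let $z_i$ be the endpoint of $x_iy_i$ on the smaller side. Then $z_0$ is the top vertex of that side, and $z_i$ lies $|D_i|$ levels below it. Mark $z_0$ with $0$. For $i=1,\dots,t$ in turn, walk up the tree from $z_i$, marking each unmarked vertex with $i$, until reaching a previously marked vertex $w$. Let $\pi(i)$ be the mark of $w$. Then $w$ is an ancestor of both $z_i$ and $z_{\pi(i)}$, and $z_{\pi(i)}$ is no deeper than $z_i$, so
\[
|C_i|=d(z_{\pi(i)},z_i)\le 2d(w,z_i).
\]
Exactly $d(w,z_i)$ vertices receive the mark $i$, and each vertex is marked at most once. This gives both the size bound and the time bound.
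\end{proof}

\section{Assembling the labeling}
\label{sec:all}

Number the edges of $T$ from $1$ to $n-1$. We process the pieces from the bottom of the hierarchy to the top. When a piece has just been processed, each of its tree edges has a \emph{name} and each of its vertices $x$ has a set of names $\lambda(x)$, stored as in Lemma~\ref{lem:sets}, with the following properties:
\begin{enumerate}
\item[(a)] Each name is the number of a tree edge of the piece, and two tree edges of the piece have the same name if and only if they have the same class.
\item[(b)] For each tree edge $xy$ of the piece, $\lambda(x)\oplus\lambda(y)$ consists of the name of $xy$ alone.
\end{enumerate}
It follows that, for any two vertices $x,y$ of the piece, $\lambda(x)\oplus\lambda(y)$ is the set of names of the classes in $\Delta(x,y)$. For a piece with one vertex $x$ we set $\lambda(x)=\emptyset$. For a larger piece we perform the following steps, in the notation of the previous section.
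\begin{enumerate}
\item Scan the edges incident to the smaller side to find the edges $x_iy_i$. Sort them by depth, and compute the indices $\pi(i)$.
\item For $i=1,\dots,t$, list $\lambda(x_{\pi(i)})\oplus\lambda(x_i)$ and discard the names already listed for a smaller $i$. Do the same with $\lambda(y_{\pi(i)})\oplus\lambda(y_i)$. This gives two lists of names for $N_i$, one from each side.
\item Sort the first list by position on the tree path from $v$ to $x_i$, and the second by position on the tree path from $q$ to $y_i$. Pair the first list with the reverse of the second.
\item On the tree edges of the smaller side, replace every paired name by its partner. Give the edge $vq$ its own number as its name.
\item Keep the sets $\lambda$ on the larger side. Recompute them on the smaller side so that (b) holds, by crossing $vq$ and then traversing the tree edges of that side.
\end{enumerate}

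\begin{lemma}
\label{lem:merge}
If $G$ is a partial cube, these steps establish (a) and (b) for every piece, in total time $O(n\log^3 n)$.
\end{lemma}

\begin{proof}
Assume that (a) and (b) hold for the two sides; in particular, they use disjoint sets of names. Step~2 is correct by Lemma~\ref{lem:near}. By Lemma~\ref{lem:reverse}, step~3 pairs two names if and only if they denote the same class. The class of $vq$ occurs on neither side, and it receives a name used on neither side. So (a) holds after step~4, and (b) holds after step~5.

Let the smaller side have $s$ vertices. The edges $x_iy_i$ form a matching, so there are at most $s$ of them. Step~1 therefore takes time $O(s\log n)$ plus the sum of the degrees on the smaller side. Step~2 takes time $O(s\log n)$ by Lemmas~\ref{lem:sets} and~\ref{lem:near}, using a time-stamped array to recognize repeated names.

In step~3 we must find the positions of $O(s)$ names. Along the relevant tree path, the membership of a given name in $\lambda$ changes exactly once. We locate the change by binary search, using precomputed pointers from each vertex to its ancestors at distances $1,2,4,\dots$. This takes $O(\log n)$ membership tests, so step~3 takes time $O(s\log^2 n)$. Steps~4 and~5 take time $O(s\log^2 n)$ as well.

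Thus we may charge $O(\deg x+\log^2 n)$ to each vertex $x$ of the smaller side. Whenever a vertex is charged, the size of its piece at least doubles. The total is $O(m\log n+n\log^3 n)=O(n\log^3 n)$.
\end{proof}

\begin{theorem}
\label{thm:label}
Given a graph $G$ with $n$ vertices, in deterministic time $O(n\log^3 n)$ we can either correctly report that $G$ is not a partial cube, or construct a consistent coloring of $G$ with at most $n-1$ colors, together with a data structure that returns any bit of any vertex label in time $O(\log n)$. If $G$ is a partial cube, the coloring is isometric.
\end{theorem}

\begin{proof}
Run the algorithm above, rejecting $G$ if a step cannot be carried out or if the time bound of Lemma~\ref{lem:merge} is exceeded. Neither happens for a partial cube. Keep only the tree $T$ and the names of its edges, and use these names as colors. Compute new sets $\lambda$ by starting with $\lambda(r)=\emptyset$ and applying (b) down the tree. For each remaining edge $xy$, list up to two elements of $\lambda(x)\oplus\lambda(y)$. If there is exactly one, use it as the color of $xy$, and otherwise reject. These additional steps take time $O(n\log^2 n+m\log n)$.

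If we have not rejected, traversing any edge changes $\lambda$ in exactly the color of that edge, so the coloring is consistent. If $G$ is a partial cube, then by (a) the set $\lambda(x)$ names the classes of $\Delta(r,x)$. In this case no edge causes a rejection, and every edge is colored by its class.
\end{proof}

\section{Contracting the small classes}
\label{sec:small}

It remains to test whether a consistent coloring is isometric. From now on, $G$ need not be a partial cube.

For a consistently colored connected multigraph $H$ and a color $a$, let $H/a$ be obtained by contracting all edges of color $a$. We keep all other edges, including parallel ones, and write $\bar u$ for the image of a vertex $u$. Every walk in $H/a$ lifts to a walk in $H$ by inserting edges of color $a$. The coloring of $H/a$ is therefore consistent (in particular, there are no loops), and
\[
\Delta(\bar u,\bar v)=\Delta(u,v)\setminus\{a\}.
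\]

\begin{lemma}
\label{lem:keep}
If $v$ is exact in $H$, then $\bar v$ is exact in $H/a$. In particular, if the coloring of $H$ is isometric, so is that of $H/a$.
\end{lemma}

\begin{proof}
A shortest path from any $u$ to $v$ uses each color of $\Delta(u,v)$ once and no other color. Its image is a walk from $\bar u$ to $\bar v$ of length $|\Delta(u,v)\setminus\{a\}|$.
\end{proof}

The converse is false, but it can fail only in a way that is visible at the contracted edges.

\begin{lemma}
\label{lem:visible}
Suppose that the coloring of $H/a$ is isometric and that $(u,v)$ is blocked in $H$. Then $u$ is incident to an edge of color $a$.
\end{lemma}

\begin{proof}
Otherwise $u$ is the only vertex with image $\bar u$. Then $\bar u\ne\bar v$, so by Lemma~\ref{lem:blocked} some edge at $\bar u$ leads toward $\bar v$. In $H$ this edge is incident to $u$ and its color lies in $\Delta(u,v)$, so $(u,v)$ is not blocked.
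\end{proof}

Let $K\ge1$ be an integer. Call a color \emph{small} if it has at most $m/K^2$ edges, and \emph{large} otherwise. There are at most $K^2$ large colors. We would like to test all pairs of endpoints of each small color and then contract it. The cost of testing a pair depends on the degree of its first vertex, and contractions can create high degrees. We deal with a vertex of high degree by testing it once for exactness, a property that later contractions preserve.

Start with $H=G$ and with no vertex \emph{certified}. For each small color $a$ in turn, do the following.
\begin{enumerate}
\item Let $U$ be the set of vertices of $H$ that are incident to color $a$.
\item For each uncertified vertex of $U$ whose degree, counting parallel edges, exceeds $K$, test whether it is exact. Certify it if so, and reject if not.
\item Test each ordered pair of distinct uncertified vertices of $U$, and reject if one is blocked.
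\item Replace $H$ by $H/a$. A vertex of the new graph is certified if at least one of the vertices contracted to it was certified.
\end{enumerate}

\begin{lemma}
\label{lem:small}
Given the output of Theorem~\ref{thm:label}, this algorithm takes time $O\bigl((m^2/K+m)\log n\bigr)$. The coloring of $G$ is isometric if and only if the algorithm does not reject and the coloring of its final graph $H$ is isometric.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:keep}, certified vertices are always exact. If the coloring of $G$ is isometric, the same lemma shows that it remains so throughout, and no test fails.

Suppose instead that the coloring of $G$ is not isometric, but that the algorithm finishes with an isometric coloring. Then at some iteration the coloring of $H$ is not isometric and that of $H/a$ is. By Lemma~\ref{lem:blocked}, $H$ has two vertices $u,v$ that are blocked in both directions, and neither of them is exact. So neither is certified. By Lemma~\ref{lem:visible} both belong to $U$, and step~3 would have rejected.

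For the running time, regard each vertex of $H$ as a set of vertices of $G$. Once a set is certified, so is every later set that contains it. The sets tested in step~2 are therefore pairwise disjoint. Each has total degree greater than $K$ in $G$, so there are at most $2m/K$ of them. By Lemma~\ref{lem:exact}, these tests take total time $O(m^2/K)$.

In step~3 each vertex has at most $K$ incident edges. A color that has not been contracted separates two vertices of $H$ if and only if it separates arbitrary representatives of them in $G$, which we can check in time $O(\log n)$. So each pair takes time $O(K\log n)$. If color $a$ has $m_a$ edges, the total number of pairs is at most
\[
\sum_{a\text{ small}}(2m_a)^2\le\frac{4m}{K^2}\sum_a m_a=\frac{4m^2}{K^2},
\]
and the total time for step~3 is $O(m^2\log n/K)$. Finally, we contract an edge by deleting it from two doubly linked incidence lists, concatenating the lists, and relabeling the smaller of the two vertex sets. All contractions together take time $O(m+n\log n)$.
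\end{proof}

\section{Checking the large classes}
\label{sec:large}

Two $0$--$1$ vectors are \emph{orthogonal} if there is no coordinate in which both are $1$.

\begin{lemma}
\label{lem:vectors}
Let $H$ be the final graph of Lemma~\ref{lem:small}. In time $O(m+nK^2\log n)$ we can construct $0$--$1$ vectors $\alpha_u$ and $\beta_u$ of dimension at most $2K^2$, for each vertex $u$ of $H$, such that $\alpha_u$ and $\beta_v$ are orthogonal if and only if $u=v$ or $(u,v)$ is blocked.
\end{lemma}

\begin{proof}
Use one coordinate for each pair $(a,b)$ of a large color $a$ and a bit $b$. Set $\beta_v(a,b)=1$ when bit $a$ of the label of $v$ equals $b$. Set $\alpha_u(a,b)=1$ when $u$ is incident to color $a$ and bit $a$ of its label differs from $b$. The inner product of $\alpha_u$ and $\beta_v$ is then the number of colors at $u$ that belong to $\Delta(u,v)$.
\end{proof}

The next lemma and its proof are due to Chan and Williams~\cite{CW}. We include the argument in order to make the range of dimensions explicit. It uses a small-bias construction of Alon et al.~\cite{AGHP}, a modulus-amplifying polynomial of Beigel and Tarui~\cite{BT}, and the following theorem of Coppersmith~\cite{Cop} (see also~\cite{Wil,CW}): an $M\times R$ matrix and an $R\times M$ matrix, with $R\le M^{0.17}$ and with $O(\log M)$-bit integer entries, can be multiplied deterministically in time $M^2\log^{O(1)}M$.

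\begin{lemma}[Chan and Williams]
\label{lem:ov}
Given two lists of at most $n$ vectors in $\{0,1\}^\ell$, where $\ell\le2^{\sqrt{\log n}/13}$, we can count the orthogonal pairs with one vector from each list in deterministic time $O\bigl(n^2/2^{\sqrt{\log n}/13}\bigr)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $k=\lceil\sqrt{\log n}/13\rceil$ and $g=2^k$, and split each list into at most $\lceil n/g\rceil$ groups of at most $g$ vectors. We will count the orthogonal pairs in each pair of groups.

Let $F$ be the field with $g^3$ elements, identified with $\mathbb{F}_2^{3k}$ and equipped with the usual inner product modulo two. For each of the $\sigma=g^6$ pairs $(\xi,\eta)\in F^2$, form the set of coordinates
\[
S=\{i : 0\le i<\ell,\ \langle\xi^i,\eta\rangle=1\}.
\]
We count these sets with multiplicity. For $z\in\{0,1\}^\ell$, let $E(z)$ be the number of them for which $\sum_{i\in S}z_i$ is even. Then $E(0)=\sigma$. If $z\ne0$, the polynomial $\sum_i z_i\xi^i$ has some number $\rho<g$ of roots in $F$. When $\xi$ is a root every $\eta$ gives an even sum, and otherwise exactly half do, so $E(z)=\sigma/2+\rho g^3/2$.

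Consider two groups that form $p\le g^2$ pairs of vectors, of which $p_0$ are orthogonal. Let $E^*$ be the sum of $E(z)$ over these pairs, where $z$ is the coordinatewise product of the pair. The terms $\rho g^3/2$ add up to less than $\sigma/2$, so
\[
p_0=\lfloor 2E^*/\sigma\rfloor-p.
\]
Since $E^*\le g^8$, it suffices to compute $E^*$ modulo $2^w$, where $w=8k+1$. Define
\[
A(x)=(1-x)^w\sum_{j=0}^{w-1}\binom{w+j-1}{j}x^j.
\]
The sum is a truncation of the power series for $(1-x)^{-w}$, so $A(x)-1$ is divisible by $x^w$ as an integer polynomial. Modulo $2^w$, therefore, $A(x)$ is $1$ for even $x$ and $0$ for odd $x$. As $A$ has degree less than $2w$, we can write $A(x)=\sum_{j<2w}\delta_j\binom xj$ with integers $\delta_j$. It follows that
\[
E(z)\equiv\sum_S A\Bigl(\sum_{i\in S}z_i\Bigr)=\sum_{|J|<2w}c_J\prod_{i\in J}z_i\pmod{2^w},
\]
where $c_J$ is $\delta_{|J|}$ times the number of sets $S$ containing $J$. The number of sets $J$ is at most
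\[
(2g)^{2w}=2^{(k+1)(16k+2)}=n^{16/169+o(1)}\le n^{0.1}.
\]

For a group $Y$, let $\nu(Y,J)$ be the number of its vectors that equal $1$ on all of $J$. For groups $Y$ and $Z$ from the two lists we have $E^*\equiv\sum_J c_J\,\nu(Y,J)\,\nu(Z,J)\pmod{2^w}$. All the numbers $c_J\bmod 2^w$ and $\nu(Y,J)$ can be computed directly in time $n^{1.1+o(1)}$. All the values $E^*$ are then given by one matrix product, with outer dimensions $\lceil n/g\rceil$ and inner dimension at most $n^{0.1}$. By Coppersmith's theorem this takes time $(n/g)^2\log^{O(1)}n=O(n^2/g)$.
\end{proof}

\section{Recognizing partial cubes}
\label{sec:test}

We can now combine the two phases.

\begin{theorem}
\label{thm:main}
Given a graph $G$ with $n$ vertices, we can decide whether $G$ is a partial cube, and if so find its edge classes and a distance-preserving labeling represented as in Theorem~\ref{thm:label}, in deterministic time
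\[
O\Bigl(n^2\big/2^{\sqrt{\log n}/27}\Bigr).
\]
If there are $\tau$ classes, the labels can be written as explicit bitvectors in additional time $O(n+n\tau/\log n)=O(n^2/\log n)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:label}. If it does not reject, then $G$ is a partial cube if and only if the resulting coloring is isometric. We may assume that $n$ is large enough that
\[
K=\bigl\lfloor 2^{\sqrt{\log n}/26-1}\bigr\rfloor
\]
is positive. Apply Lemma~\ref{lem:small} with this $K$ and, if it does not reject, construct the vectors of Lemma~\ref{lem:vectors} for its final graph $H$. Their dimension is at most $2K^2\le2^{\sqrt{\log n}/13}$, so Lemma~\ref{lem:ov} counts their orthogonal pairs. By Lemmas~\ref{lem:blocked} and~\ref{lem:vectors}, the coloring of $H$ is isometric if and only if this count equals the number of vertices of $H$. We accept in that case and reject otherwise.

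Since $m\le n\log n$, the running time is dominated by the $O(n^2\log^3 n/K)$ time for Lemma~\ref{lem:small}, which is within the stated bound. To write the labels explicitly, number the classes from $1$ to $\tau$, give the root the zero vector, and obtain each other label by copying the label of its parent in $T$ and changing one bit.
\end{proof}

We have not tried to optimize the constant $27$. The only obstacle to choosing a much larger $K$ is Lemma~\ref{lem:ov}.

\begin{corollary}
\label{cor:ov}
Suppose that, for constants $0<\varepsilon\le1$ and $c\ge1$, an orthogonal pair between two lists of $n$ vectors of dimension $\ell$ can be detected in time $O(n^{2-\varepsilon}\ell^c)$. Then partial cubes can be recognized in time $O(n^{2-\varepsilon/(2c+1)}\log^3 n)$.
\end{corollary}

\begin{proof}
Proceed as before with $K=\lceil n^{\varepsilon/(2c+1)}\rceil$, and number the vertices of $H$ in binary. For each bit position and each bit $b$, look for an orthogonal pair $\alpha_u,\beta_v$ in which the number of $u$ has $b$ in that position and the number of $v$ does not. These $O(\log n)$ calls cover exactly the pairs with $u\ne v$. Each takes time $O(n^{2-\varepsilon}K^{2c})=O(n^2/K)$. Since $K=O(n^{1/3})$, the other steps take time $O(n^2\log^3 n/K)$.
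\end{proof}

\section{Faster tests for special graphs}
\label{sec:special}

Now that labeling takes near-linear time, any faster way of checking a labeling gives a faster recognition algorithm. We give two examples.

The first compares two sums of distances, a method used by Cabello~\cite{Cab2} to test whether a given subgraph is isometric. One of the sums is evaluated by the cut formula of Klav\v{z}ar, Gutman, and Mohar~\cite{KGM}. Let $W(G)$ denote the Wiener index of $G$, the sum of $d(u,v)$ over all unordered pairs of vertices.

\begin{corollary}
\label{cor:wiener}
The Wiener index of a partial cube can be computed in time $O(n\log^3 n)$. Given any connected graph $G$ and the number $W(G)$, we can decide whether $G$ is a partial cube in time $O(n\log^3 n)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:label}, and reject if a path from the root of $T$ repeats a color; this cannot happen in a partial cube. Otherwise, the number $n_a$ of vertices that color $a$ separates from the root is the sum of the sizes of the subtrees below the tree edges of color $a$. So in time $O(n)$ we can evaluate
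\[
\sum_a n_a(n-n_a)=\sum_{\{u,v\}}|\Delta(u,v)|.
\]
Each term on the right is at most $d(u,v)$, so this sum equals $W(G)$ if and only if the coloring is isometric.
\end{proof}

Up to polylogarithmic factors, the Wiener index can be computed in expected time $O(n^{11/6})$ for planar graphs~\cite{Cab1}, and in time $O(n^{2-1/(3h-2)})$ for unweighted graphs with no $K_h$ minor, for fixed $h$~\cite{KZ} (see also~\cite{LW}). By Corollary~\ref{cor:wiener}, partial cubes can be recognized among these graphs within the same bounds.

The second example uses only table lookup.

\begin{corollary}
For each fixed $k$, partial cubes can be recognized among graphs of maximum degree $k$ in deterministic time $O(n^{2-1/(k+1)}\log n)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:label}, let $s=\lceil n^{1/(k+1)}\rceil$, and cut an Euler tour of $T$ into $O(n/s)$ walks of at most $s$ edges each. For each walk $Z$ and each vertex $u$, we count the distinct vertices of $Z$ toward which no edge at $u$ leads. There is no blocked pair if and only if this count is always $1$ when $u$ lies on $Z$ and $0$ when it does not.

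A color that is not used by $Z$ separates $u$ from all vertices of $Z$ or from none. If such a color is incident to $u$ and separates it from $Z$, the count is zero. Otherwise the count depends only on which colors of $Z$ are incident to $u$, and on the corresponding bits of the label of $u$. There are at most $(2s+1)^k$ possibilities. We evaluate each one in time $O(s\log n)$ when it first arises, and store the answer in a balanced search tree. The time per walk is $O((n+s^{k+1})\log n)=O(n\log n)$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Neither labeling nor recognizing a partial cube requires quadratic time. Our labeling algorithm is within a polylogarithmic factor of optimal, and uses only graph searches and search trees. The general verification algorithm depends on fast rectangular matrix multiplication, and its advantage is only asymptotic. We have not implemented either one.

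The main remaining question is whether all partial cubes can be recognized in time $O(n^{2-\varepsilon})$. By Lemma~\ref{lem:small}, it would be enough to verify labelings with at most $n^\delta$ coordinates in such time, for any one fixed $\delta>0$. The vectors that arise from these labelings are far from arbitrary, and we do not know a converse to Corollary~\ref{cor:ov}. It would also be interesting to know whether the edge classes of a partial cube can be found in time $O(m)$, as they can for median graphs.

\end{document}
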